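# Communication-Optimal Federated Inference for Individualized Quantile Treatment Effects in High-dimensional Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $m$ sites each hold $n$ observations per treatment group from an $s$-sparse regression model with $p$ covariates. The sites may interact in any way but can exchange only $B$ bits in total. For $s\le n^{2/7}$ and polynomially large $p$, we show that the minimax length of a confidence interval for an individualized treatment effect with a sparse unit loading is, up to logarithmic factors,
$$
\frac1{\sqrt{mn}}+\Big(\frac sn\Big)^{\nu}\min\Big\{1,\ \sqrt{\frac{p}{sB}},\ \frac1{\sqrt s}\Big(\frac pB\Big)^{\nu}\Big\}.
$$
Here $\nu=9/10$ for quantile effects and $\nu=1$ for average effects. The minimax detection boundary has the same order. Averaging local debiased estimators is therefore optimal among all protocols that use fewer than $p/s$ bits, while methods that exchange one gradient per site use polynomially more communication than necessary. The upper bound is attained in polynomial time by a debiased estimator that samples coordinates at several precision levels, and it allows the sites to have different distributions. The lower bound holds for identical sites and rests on a new inequality for distributed counting of hidden coordinates.

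**Keywords:** Communication complexity; Debiased estimator; Federated learning; Minimax expected length; Quantile regression.

## 1 Introduction

Evidence on how a treatment affects a particular patient is often spread over many hospitals. Each hospital records far more covariates than patients, and the records are not pooled. The quantity of interest is a single number, such as the difference between the conditional quantiles of the outcome under two treatments. One may hope that a few numbers from each hospital suffice to estimate it.

The obstacle is bias. Averaging local estimates reduces their variance but leaves the bias caused by the high-dimensional nuisance parameter. With many sites this bias dominates. The usual remedy is to exchange $p$-dimensional gradients. We ask how much communication is actually needed.

### 1.1 Related Works

For centralized data, Cai and Guo (2017) and Cai et al. (2021) develop minimax inference for linear functionals and individualized average treatment effects (IATE). Giessing and Wang (2023) and Sun and Xia (2025) study the individualized quantile treatment effect (IQTE). Sun and Xia obtain optimal intervals when $s=o(n^{2/7}/(\log p)^{10/7})$, and they leave federated inference and its minimax theory as an open problem.

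Lee et al. (2017) and Battey et al. (2018) average local debiased estimators. The test of Battey et al. requires $m=o(n/(s\log p)^2)$. Iterative methods relax such restrictions by sending order $p$ numbers per site and round (Jordan et al., 2019; Chen et al., 2020; Tan et al., 2022). Screening methods communicate less, but they target the support or the coefficient vector (Fonseca and Nadler, 2023; Chang et al., 2026).

The closest lower bounds also concern the whole vector (Braverman et al., 2016; Han et al., 2021; Acharya et al., 2023). They limit what is learned about each coordinate separately. This does not determine how well a sum over coordinates can be learned, because small pieces of information may add up coherently. The same difficulty appears in gap problems in communication complexity (Chakrabarti and Regev, 2012; Woodruff and Zhang, 2012; Sawettamalya and Yu, 2026). Those results do not treat many sites sampling from a common regression model.

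### 1.2 Our Contributions

First, we determine the trade-off between communication and accuracy for the IQTE and the IATE, up to logarithms, throughout the sparsity range of Sun and Xia. The cost of limited communication has three regimes.

| Total budget | Term added to $(mn)^{-1/2}$ |
|---|---|
| $m\log p\lesssim B\le p/s$ | $(s/n)^\nu$ |
| $p/s\le B\le p$ | $(s/n)^\nu\sqrt{p/(sB)}$ |
| $B\ge p$ | $s^{-1/2}\{sp/(nB)\}^{\nu}$ |

Second, we locate a jump in the budget needed for the pooled rate. As $m$ passes $n^{2\nu-1}/s^{2\nu}$, this budget rises from about $m$ bits to about $p/s$ bits. For average effects, the restriction of Battey et al. is thus necessary, up to logarithms, for every protocol with fewer than $p/s$ bits.

Third, we introduce a randomized, nearly unbiased pilot estimator. For $B\ge p$ it gains a factor $\sqrt s$ over the usual product bound on the debiasing remainder. It needs neither a sparse inverse Hessian nor a model for the conditional density.

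Fourth, we prove that counting hidden coordinates to relative error $\epsilon$ costs $\epsilon^{-2}$ times as much as finding one of them, up to logarithms. Quantile regression forces the hidden coordinates to be dependent, and the inequality allows this.

### 1.3 Outline of the Paper

Section 2 describes the protocols, Section 3 states the results, and Section 4 discusses their scope. The Supplementary Material contains all proofs.

### 1.4 Notation

Put $N=mn$ and $L=\log p$. Constants $c,C$ may depend on the model constant $M$, the quantile level and the error levels. We write $a\lesssim b$ for $a\le Cb$, and $a\lessapprox b$ when an additional absolute power of $L$ is allowed. An event holds with high probability (w.h.p.) if its failure probability is at most $p^{-C'}$, where $C'$ can be made as large as needed by adjusting constants. Let $\operatorname{dir}(v)=v/\|v\|_2$, with $\operatorname{dir}(0)=0$. Scalar functions act on vectors coordinatewise, $e_j$ is the $j$th basis vector, and $\|\cdot\|_{\psi_2}$ is the sub-Gaussian norm. All statements are for sufficiently large $n$.

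## 2 Methodology

Site $i\le m$ holds $n$ i.i.d. copies of $(X,Y)\in\mathbb R^p\times\mathbb R$ from each group $k=1,2$, and all samples are independent. In the *quantile model*, the conditional $\tau$-quantile of $Y$ in group $k$ is $X^\top\beta_k$ for a fixed $\tau\in(0,1)$. In the *mean model*, the conditional mean is $X^\top\beta_k$. The sites share $\beta_1$ and $\beta_2$, but their distributions may otherwise differ. For a known loading $x$, the target is
$$\Delta=x^\top(\beta_1-\beta_2).$$
By scaling we take $\|x\|_2=1$.

A *$B$-bit protocol* lets the sites post at most $B$ bits on a common blackboard. The contents of the board and the public randomness determine who writes next and when to stop. Each bit may also depend on the writer's data and private randomness. The output is a function of the board and the public randomness.

Let $\nu=9/10$ in the quantile model and $\nu=1$ in the mean model, and define
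$$
R(\kappa)=\Big\{\frac{s}{n(1\vee\kappa)}\Big\}^{\nu}\{1+s(1\wedge\kappa)\}^{-1/2}.
$$

### 2.1 Estimation for the IQTE

The groups are treated separately, so we drop $k$. At site $i$, let $f_i$ be the conditional density and put
$$
G_i(b)=\mathbb E\big[X(\mathbb I\{Y\le X^\top b\}-\tau)\big],\qquad H_i=\mathbb E\big[f_i(X^\top\beta\mid X)XX^\top\big],
$$
$$
T_i[u,v]=\mathbb E\big[f_i'(X^\top\beta\mid X)(X^\top u)(X^\top v)X\big].
$$
Each site reserves half of its sample for the last step. It splits the rest into $2\lceil L\rceil+20$ folds of size $n'\asymp n/L$. Every computation uses a fresh fold unless stated otherwise, and $\widehat G_i$ is the empirical version of $G_i$ on the data in use. A *projection* of $v$ is a vector $u$ with $H_iu\approx v$, constructed in Section 2.2.

**Algorithm 1 (multilevel debiased estimator).** The input is $\kappa\in[1/s,m]$. Put $K=\lceil\kappa\rceil$.

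1. *Local preparation.* Site $i$ fits an $\ell_1$-penalized quantile regression and keeps the $s$ largest entries, giving $b^{(i)}$. On one further fold it computes projections $u_{ij}$ of all the $e_j$. For $\ell\le m$, let $\mathcal H_\ell(b)$ be the hard-thresholded version of the vector with coordinates
$$b_j-\frac1\ell\sum_{i\le \ell}u_{ij}^\top\widehat G_i(b).\tag{1}$$
The threshold is the error bound (A.4).

2. *Common pilot.* Start from $b=b^{(1)}$ and replace $b$ by $\mathcal H_K(b)$ eleven times.

3. *Multilevel sampling.* For $0\le a\le J=\lceil\log_2s\rceil$, put $\ell_a=\min(2^aK,\lceil s\kappa\rceil,m)$ and $b_a=\mathcal H_{\ell_a}(b)$, using one fold per site for all $a$. Post $b_0$. Draw independent public variables $\eta_{aj}\sim\mathrm{Bernoulli}(\kappa/\ell_a)$, and post only the coordinates needed to compute
$$\widetilde\delta_j=\sum_{a=1}^J\frac{\ell_a}{\kappa}\,\eta_{aj}\,(b_{a,j}-b_{a-1,j}),\qquad j\le p.$$

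4. *Projection construction.* The sites jointly construct $u_1,\dots,u_m$ with $m^{-1}\sum_iH_iu_i\approx x$. Site $i$ then computes a projection $u_i'$ of $T_i[u_i,\widetilde\delta]/2$.

5. *Debiasing.* Using its reserved half, site $i$ posts
$$
\widehat\theta_i=x^\top(b_0+\widetilde\delta)-(u_i-u_i')^\top\widehat G_i(b_0)-\tfrac12u_i^\top\{\widehat G_i(b_0+\widetilde\delta)-\widehat G_i(b_0-\widetilde\delta)\}.
$$

The output is $\widehat\theta=m^{-1}\sum_i\widehat\theta_i$.

When $K=1$, site 1 computes $\mathcal H_K(b)$ alone and posts only the nonzero entries. Posted numbers are truncated to $[-p^3,p^3]$ and rounded to multiples of $p^{-10}$. The protocol outputs zero if it runs out of bits or folds.

For small budgets we use a *one-shot estimator*. Site $i$ computes $b^{(i)}$ and a local projection $u$ of $x$, and posts $x^\top b^{(i)}-u^\top\widehat G_i(b^{(i)})$, with $\widehat G_i$ taken on the reserved half. These $m$ numbers are averaged.

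### 2.2 Detailed Explanations for Algorithm 1

The bias of a debiased estimator is an inner product between the projection error and the pilot error. It has about $s$ terms, and they can all have the same sign. Step 3 makes the pilot $b_0+\widetilde\delta$ nearly unbiased, with independent coordinate errors, so that these terms cancel. Each level costs $p\kappa$ numbers on average. The device adapts randomized multilevel Monte Carlo (Rhee and Glynn, 2015) and precision sampling (Andoni et al., 2011). The central difference and the vector $u_i'$ in Step 5 remove the quadratic error created by the randomization.

The projections use an exponential-potential form of Blackwell approachability (see Cesa-Bianchi and Lugosi, 2006). Given a scale $\sigma$ and vectors $\xi_1,\dots,\xi_{n_0}$, define
$$z_0=0,\qquad z_t=z_{t-1}+\operatorname{clip}\big(\sigma^{-1}\sqrt{L/n_0}\;\xi_t\big),\tag{2}$$
where clip truncates to $[-1,1]$.

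*Local projections.* Fix a smooth symmetric density $\mathcal K$ supported on $[-1,1]$, a pilot $b$ and a bandwidth $h$. Observation $t$ of a fold gives
$$\widehat H_t=h^{-1}\mathcal K\{(Y_t-X_t^\top b)/h\}X_tX_t^\top.$$
Let $v_t$ be the target or a one-observation estimate of it, with $\|\mathbb Ev_t\|_2\le V$. Let $A$ have rows $e_1,\dots,e_p,w$, where $w$ is zero unless specified. Run (2) with $n_0=n'$ and
$$y_t=2M^2V\operatorname{dir}(A^\top\sinh z_{t-1}),\qquad \xi_t=A(v_t-\widehat H_ty_t),$$
and return the average of the $y_t$.

Step 1 and the one-shot estimator use $b=b^{(i)}$, $h=h_0=(s/n)^{1/5}$, $V=1$ and $\sigma\asymp h_0^{-1/2}$. For $u_i'$ we use $b=b_0$, $h=h_0$, $V\asymp\|\widetilde\delta\|_2$, $\sigma\asymp h_0^{-3/2}\|\widetilde\delta\|_2$ and
$$v_t=-\tfrac12h_0^{-2}\mathcal K'\{(Y_t-X_t^\top b_0)/h_0\}(X_t^\top u_i)(X_t^\top\widetilde\delta)X_t.$$
If $\widetilde\delta=0$, we set $u_i'=0$.

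*Joint projections.* Take $b=b_0$, $h=\{s/(nK)\}^{1/5}$ and $\lambda=C\sqrt{L/(n'h)}$. For $w$ of norm zero or one, let $u_i(w)$ be the local projection of $x+2\lambda w$ with extra row $w$, $V=2$ and $\sigma\asymp h^{-1/2}$. Adding such a row is borrowed from the projection constraints of Cai et al. (2021) and Sun and Xia (2025).

Now run (2) on the blackboard with $n_0=K$ and $\sigma\asymp\lambda$. At time $t$, put $w_t=\operatorname{dir}(\sinh z_{t-1})$ and draw a site $i$ uniformly. That site computes $u_i(w_t)$ and sets $\xi_t=x-\widehat Hu_i(w_t)$, where $\widehat H$ averages the kernel matrices over another fold. Only the first $K-1$ increments need to be posted. Finally, every site computes $u_i=K^{-1}\sum_tu_i(w_t)$ on one fresh fold.

In the mean model we use the Lasso pilot, $G_i(b)=\mathbb E[X(X^\top b-Y)]$, $\widehat H_t=X_tX_t^\top$ and $u_i'=0$. We set $h=h_0=1$ in $\sigma$ and $\lambda$.

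### 2.3 Statistical Inference for $\Delta$

Let $\widehat\Delta$ be the difference of the two group estimates. We use Algorithm 1 with the largest $\kappa$ that the budget permits, and the one-shot estimator if it permits none. With
$$\varepsilon_B=CN^{-1/2}+L^{C_1}R(B/p),$$
the confidence interval is $[\widehat\Delta-\varepsilon_B,\widehat\Delta+\varepsilon_B]$. The test rejects $H_0:\Delta\le0$ when $\widehat\Delta>\varepsilon_B$.

## 3 Theoretical Results

### 3.1 Error Bounds for the Debiased Estimator

Fix $\alpha\in(0,1/2)$ and $\alpha'\in(0,1-\alpha)$. Let $M$ and $s_0$ be sufficiently large constants, depending only on $\tau,\alpha,\alpha'$.

**Condition 1.** In every site and group, $\|X\|_{\psi_2}\le M$ and $\lambda_{\min}(\mathbb EXX^\top)\ge1/M$. Also $\|\beta_k\|_0\le s$ and $\|\beta_k\|_\infty\le p$.

**Condition 2.** In the quantile model, every conditional density $f$ satisfies $|f^{(l)}|\le M$ for $l=0,1,2$, and $f(X^\top\beta_k\mid X)\ge1/M$. In the mean model, $\|Y-X^\top\beta_k\|_{\psi_2}\le M$.

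**Condition 3.** $s_0\le s\le n^{2/7}$, $m\le n^3$, $p\ge\max(n,m^2s^4)$ and $\log p=n^{o(1)}$.

Let $\Theta$ be the set of distributions satisfying Conditions 1 and 2.

**Remark 1.** In the quantile model, these are the design and density conditions of Sun and Xia (2025), imposed at one quantile level and without centering. Some bound on $\|\beta_k\|_\infty$ is needed when messages have finite length.

**Proposition 3.1.** Assume Conditions 1–3 and let $x$ be any unit vector. Each of the following holds with any prescribed probability below one.

(a) The one-shot estimator uses $O(mL)$ bits and has error at most $CN^{-1/2}+L^{C}(s/n)^\nu$.

(b) Algorithm 1 uses at most $L^Cp\kappa$ bits and has error at most $CN^{-1/2}+L^CR(\kappa)$.

The exponents of $L$ are absolute constants.

### 3.2 Inference Validity and Minimax Optimality

Let $\mathcal L^*(B)$ be the infimum of the worst-case expected length, over all intervals that are computed by $B$-bit protocols and have coverage $1-\alpha$ on $\Theta$. Let $\mathcal D^*(B)$ be the infimum of all $\delta>0$ for which some $B$-bit test has level $\alpha$ on $\{\Delta\le0\}$ and power $1-\alpha'$ on $\{\Delta\ge\delta\}$.

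**Theorem 3.2 (Minimax rates).** Assume Condition 3, $B\ge C_0mL$ and $\|x\|_0\le s/2$. In both models,
$$
N^{-1/2}+L^{-2}R(B/p)\ \lesssim\ \mathcal L^*(B),\ \mathcal D^*(B)\ \lesssim\ N^{-1/2}+L^{C_1}R(B/p),
$$
where $C_0$ and $C_1$ are absolute constants. The procedures of Section 2.3 attain the upper bound for every unit loading, sparse or not. The lower bound holds even if all sites have the same distribution.

**Corollary 3.3 (Budget for the pooled rate).** In the setting of Theorem 3.2, put $\vartheta=m(s/n)^{2\nu-1}$.

(a) If $s\vartheta\le L^{-2C_1}$, then $O(mL)$ bits give intervals of length $O(N^{-1/2})$.

(b) If $s\vartheta\ge L^5$, then the budget that is necessary and sufficient for this length is $p\min\{\vartheta,\vartheta^{1/(2\nu)}\}$, up to powers of $L$.

**Remark 2.** When $m=n$, this budget is $p\,n^{1/9}s^{4/9}$ for the IQTE and $p\sqrt s$ for the IATE. One round of gradients costs $pn$ numbers. In general, $mp$ exceeds the budget in (b) by a factor of at least $n^{4/7}$.

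The lower bound comes from the following counting problem. Let $g_{it}\in(-1,1)$, for $i\le m$ and $t\le n$, be independent latent variables with arbitrary laws. For $S\subset\{1,\dots,d\}$, define $P_S$ by letting the signs $W_{itj}\in\{\pm1\}$ be independent given the $g_{it}$, with means $g_{it}\mathbb I\{j\in S\}$. Site $i$ sees $(W_{itj})_{t,j}$. Let $\mu_{it}^S$ and $c_{it}^S$ be the conditional mean and variance of $g_{it}$ given $(W_{itj})_{j\in S}$ under $P_S$. Let $\mathbb Q_\pi$ be the law of the transcript, including the public randomness, when each $j$ belongs to $S$ independently with probability $\pi$.

**Theorem 3.4 (Distributed counting).** Assume Condition 3 and $p/2\le d\le p$. Suppose there are numbers $a_{it},\rho,\iota$ such that, for all $|S|\le s$ and all data,
$$
|\mu_{it}^S|\le a_{it},\qquad c_{it}^S\le\iota a_{it},\qquad\sum_ta_{it}^2\le\rho\le c_0/L,\qquad\iota\le s^{-3/2}\wedge n^{-1/3}.
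$$
Then, for every $B$-bit protocol, $\pi_0=s/(8d)$ and $0<\epsilon\le1$,
$$
\mathrm{TV}(\mathbb Q_{\pi_0},\mathbb Q_{(1+\epsilon)\pi_0})\le C\epsilon\sqrt{1+s\rho LB/p}.
$$
Here $c_0$ and $C$ are absolute constants.

**Remark 3.** Up to logarithms, $s\rho B/p$ is the number of elements of $S$ that a direct search would find. The theorem says that no protocol estimates $|S|$ substantially better than by counting such discoveries.

## 4 Discussion

The results resolve the federated minimax question of Sun and Xia (2025) for sites that share the regression coefficients, up to logarithmic factors and under Condition 3.

Several limits should be noted. The procedures use known bounds $s$ and $M$. The lower bound is for sparse loadings and for a model that is linear at the quantile level of interest. It does not cover the smaller model that is linear at all levels. The condition $p\ge m^2s^4$ is probably not the weakest possible. Finally, a bit budget is not a privacy guarantee, and the corresponding problem under differential privacy is not addressed here.

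## Supplementary Material

### A Proof of the upper bounds

We treat the quantile model first. Each bound is conditional on the folds already used and on the high-probability events already established. Put
$$r_0=\sqrt{s/n},\qquad r=\sqrt{s/(nK)},\qquad\varsigma=(n\kappa)^{-1/2}.$$
For $\kappa\in[1/s,m]$, Condition 3 gives
$$sr_0^{4/5}\le1,\qquad\sqrt s\,r_0^{4/5}\le n^{-1/7},\qquad R(\kappa)\asymp r^{4/5}\varsigma.\tag{A.1}$$
We have $H_i\succeq M^{-2}I$ and $\|T_i[u,v]\|_2\lesssim\|u\|_2\|v\|_2$. The form $w^\top T_i[u,v]$ is symmetric in its three arguments. Taylor's theorem gives
$$\|G_i(\beta+v)-H_iv-\tfrac12T_i[v,v]\|_2\lesssim\|v\|_2^3.\tag{A.2}$$
Let $\|v\|_*$ be the largest Euclidean norm of $2s$ coordinates of $v$.

**Lemma A.1.** With penalty $\lambda_0=C\sqrt{L/n'}$, we have $\|b^{(i)}-\beta\|_2\lessapprox r_0$ w.h.p.

*Proof.* This is the rate of Belloni and Chernozhukov (2011), and we include a short argument. By (A.2), the excess population check loss at $\beta+v$ is at least $c\|v\|_2^2$ for small $v$. Put $t_0=8s\lambda_0/c=o(1)$.

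Apply symmetrization and contraction to the $L$th moment of the supremum over $\|v\|_1\le t_0$. This shows that, w.h.p., the empirical excess loss is uniformly within $\lambda_0t_0/4$ of its mean on this ball. The penalty increases by at least $\lambda_0(\|v\|_1-2\sqrt s\|v\|_2)$. Hence the objective increases by at least
$$\tfrac c2\|v\|_2^2+\lambda_0\|v\|_1-\lambda_0t_0/2.$$
This is positive when $\|v\|_1=t_0$. By convexity the minimizer lies in the ball, so it satisfies $\|v\|_2^2\le\lambda_0t_0/c$. Keeping the $s$ largest entries at most doubles the error. ∎

**Lemma A.2.** In (2), let the dimension be at most $p+1$ and let $n_0\le p$. Suppose that $\mathbb E_{t-1}\xi_{tj}^2\le\sigma^2$ and $\langle\sinh z_{t-1},\mathbb E_{t-1}\xi_t\rangle\le0$, where $\mathbb E_{t-1}$ conditions on the past. Then, w.h.p.,
$$\Big\|\frac1{n_0}\sum_t\mathbb E_{t-1}\xi_t\Big\|_\infty\lesssim\sigma\sqrt{L/n_0}.$$

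*Proof.* Put $\eta=\sigma^{-1}\sqrt{L/n_0}$. Since $|y-\operatorname{clip}y|\le y^2$, the $j$th coordinate of the increment has conditional mean $\eta\mathbb E_{t-1}\xi_{tj}+O(L/n_0)$ and second moment $O(L/n_0)$. These bounds also absorb rounding.

Let $\Phi_t=\sum_j\cosh z_{tj}$. For $|y|\le1$ we have $\cosh(z+y)\le(1+y^2)\cosh z+y\sinh z$. Therefore $\mathbb E_{t-1}\Phi_t\le(1+CL/n_0)\Phi_{t-1}$. Thus $\mathbb E\Phi_{n_0}\le p^C$, and $\|z_{n_0}\|_\infty\lesssim L$ w.h.p. By Freedman's inequality, each coordinate of $z_{n_0}$ is within $O(L)$ of that of $\eta\sum_t\mathbb E_{t-1}\xi_t$ w.h.p. Divide by $\eta n_0$. ∎

**Lemma A.3.** The following hold w.h.p., where (b) and (c) assume $\|b_0-\beta\|_2\lessapprox r$.

(a) $\|e_j-H_iu_{ij}\|_*\lessapprox r_0^{4/5}$, and likewise for the local projection of $x$.

(b) $\|\frac12T_i[u_i,\widetilde\delta]-H_iu_i'\|_*\lessapprox r_0^{2/5}\|\widetilde\delta\|_2$.

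(c) $\|x-m^{-1}\sum_iH_iu_i\|_*\lessapprox r^{4/5}$.

Moreover, $\|u_{ij}\|_2+\|u_i\|_2\lesssim1$ and $\|u_i'\|_2\lesssim\|\widetilde\delta\|_2$.

*Proof.* The norm bounds hold by construction. The matrix $\bar H_i=\mathbb E\widehat H_t$ satisfies
$$\|\bar H_i-H_i\|_{\rm op}\lesssim h^2+\|b-\beta\|_2,$$
so $\bar H_i\succeq I/(2M^2)$. With $y=A^\top\sinh z_{t-1}$, it follows that $y^\top(\mathbb Ev_t-\bar H_iy_t)\le0$. Bounded densities and sub-Gaussian moments justify the stated choices of $\sigma$. By Lemma A.2, a local projection $u$ satisfies
$$\|A(\mathbb Ev_t-\bar H_iu)\|_\infty\lesssim\sigma\sqrt{L/n'}\quad\text{w.h.p.}\tag{A.3}$$

Since $h_0=r_0^{2/5}$, the error in (a) is $\lessapprox r_0h_0^{-1/2}+h_0^2+r_0\lesssim r_0^{4/5}$.

For (b), integration by parts gives $\|\mathbb Ev_t-\frac12T_i[u_i,\widetilde\delta]\|_2\lessapprox h_0\|\widetilde\delta\|_2$. The error is therefore $\lessapprox(r_0h_0^{-3/2}+h_0)\|\widetilde\delta\|_2$, as claimed.

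For (c), note that $nh\ge nN^{-1/5}\ge n^{1/5}$, so $\lambda=o(1)$. By (A.3), w.h.p.,
$$\|x-\bar H_iu_i(w)\|_\infty\le3\lambda,\qquad w^\top\{x-\bar H_iu_i(w)\}\le-\lambda\|w\|_2^2.$$
This residual always has bounded norm. Taking expectations shows that the blackboard recursion satisfies both hypotheses of Lemma A.2 with $\sigma\asymp\lambda$. Here we may imagine an unlimited supply of folds, since some site is drawn more than $\lceil L\rceil$ times with probability at most $m/\lceil L\rceil!$.

The conditional mean of $\xi_t$ is $\bar\xi(w_t)$, where $\bar\xi(w)=x-m^{-1}\sum_i\bar H_i\mathbb Eu_i(w)$. Hence $\|K^{-1}\sum_t\bar\xi(w_t)\|_\infty\lessapprox\lambda/\sqrt K$.

Given the $w_t$, the vectors $x-\bar H_iu_i$ are independent, and their average has mean $K^{-1}\sum_t\bar\xi(w_t)$. After truncation at $3\lambda$, Hoeffding's inequality bounds the deviation of this average by $C\lambda\sqrt{L/m}$. Since $K\le m$ and $h=r^{2/5}$, the error in (c) is $\lessapprox rh^{-1/2}+h^2+r\lesssim r^{4/5}$. ∎

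**Proof of Proposition 3.1.** For part (a), Lemmas A.1 and A.3(a), together with (A.2), bound the conditional bias of every site by $\lessapprox r_0^{9/5}$. The conditional variance of the average is $O(1/N)$. Chebyshev's inequality gives the claim. We turn to part (b).

*The pilot.* Suppose that $b$ is $s$-sparse and $\|b-\beta\|_2\le\bar r\lessapprox r_0$. By Lemma A.3(a), (A.2) and Bernstein's inequality, every coordinate in (1) has error at most
$$L^C\{(n\ell)^{-1/2}+r_0^{4/5}\bar r\}\tag{A.4}$$
w.h.p. Thresholding at this level gives a vector supported on $\operatorname{supp}\beta$, with at most twice this error in each coordinate.

By (A.1), each update in Step 2 replaces $\bar r$ by a bound $\lessapprox r+n^{-1/7}\bar r$. Since $r/r_0\ge n^{-3/2}$, eleven updates give $\bar r\lessapprox r$. Also $r_0^{4/5}r\le r/s=(nsK)^{-1/2}\le(n\ell_a)^{-1/2}$. Therefore
$$\operatorname{supp}b_a\subset\operatorname{supp}\beta,\qquad\|b_a-\beta\|_\infty\lessapprox(n\ell_a)^{-1/2}\quad\text{for all }a.$$

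*The randomized correction.* Put $\delta=\beta-b_0$ and $e=\widetilde\delta-\delta$, so that $\|\delta\|_2\lessapprox r$. Condition on everything except the $\eta_{aj}$. The coordinates of $e$ are then independent and vanish outside $\operatorname{supp}\beta$. Moreover,
$$
\operatorname{Var}e_j\lessapprox\sum_a\frac{\ell_a}\kappa\frac1{n\ell_a}\lessapprox\varsigma^2,\qquad\|\mathbb Ee\|_2=\|b_J-\beta\|_2\lessapprox\varsigma+\sqrt{s/N}.
$$
For any $v$ that does not depend on the $\eta_{aj}$, Markov's inequality gives, with probability $1-O(1/L)$,
$$|v^\top e|\lessapprox\|v\|_*(\varsigma+\sqrt{s/N}),\qquad\|\widetilde\delta\|_2+\|\delta\|_2\lessapprox\sqrt s\,\varsigma\le n^{-3/14}.\tag{A.5}$$

*The bias.* By (A.2), up to a cubic remainder,
$$
G_i(b_0)+\tfrac12\{G_i(b_0+\widetilde\delta)-G_i(b_0-\widetilde\delta)\}=H_ie-\tfrac12T_i[e,\delta]-\tfrac12T_i[\widetilde\delta,\delta].
$$
Hence the bias of $\widehat\theta$, conditional on Steps 1–4, equals
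$$
v^\top e+\frac1m\sum_i\big(\tfrac12T_i[u_i,\widetilde\delta]-H_iu_i'\big)^\top\delta+O\{(\|\widetilde\delta\|_2+\|\delta\|_2)^3\},
$$
where $v=m^{-1}\sum_i(x-H_iu_i+\frac12T_i[u_i,\delta])$. This $v$ does not depend on the $\eta_{aj}$, and $\|v\|_*\lessapprox r^{4/5}$. We bound the three terms using (A.1), (A.5) and Lemma A.3.

- The first is $\lessapprox r^{4/5}\varsigma+n^{-1/7}N^{-1/2}$.
- The second is $\lessapprox r_0^{2/5}\sqrt s\,\varsigma r\le r\varsigma$.
- The third is $\lessapprox s^{3/2}\varsigma^3$. Since $K/\kappa\le s$, we have $\varsigma\le r$. Thus $s^{3/2}\varsigma^3\le(sr^{4/5})^{3/2}r^{4/5}\varsigma\le r^{4/5}\varsigma$.

The conditional variance of $\widehat\theta$ is $O(1/N)$, so the error bound follows.

*The cost.* The common pilot and the joint projections use $O(s+p\kappa)$ numbers. Each level in Step 3 uses $p\kappa$ numbers on average, and Step 5 uses $m$. Since $s+m\lesssim p/s\le p\kappa$, the total is $\lessapprox p\kappa$ bits with probability $1-o(1)$.

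*The mean model.* Now $H_i=\mathbb EXX^\top$, $T_i=0$, and the expansion (A.2) is exact. For sub-Gaussian designs and errors, the Lasso has error $O(\sqrt{sL/n'})$ w.h.p. (Bickel et al., 2009; Rudelson and Zhou, 2013). There is no smoothing bias, so the bounds in Lemma A.3(a) and (c) improve to $r_0$ and $r$. The same argument gives bias terms $r_0^2$ in part (a) and $r\varsigma\asymp R(\kappa)$ in part (b). ∎

**Proof of the upper bounds in Theorem 3.2.** Let $L^Cp\kappa$ bound the cost for both groups. If $B<L^Cp/s$, use the one-shot estimator and note that $(s/n)^\nu\lessapprox R(B/p)$. Otherwise take $\kappa=\min\{m,B/(pL^C)\}$. Then either $R(\kappa)\lessapprox R(B/p)$, or $\kappa=m$ and $R(m)\le(s/N)^{2/5}N^{-1/2}$. Thus $|\widehat\Delta-\Delta|\le\varepsilon_B$ with probability at least $1-\alpha\wedge\alpha'$. This gives the coverage and the level, and it gives the power whenever $\Delta>2\varepsilon_B$. ∎

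### B Proof of Theorem 3.4

By convexity of total variation, we may fix all randomness of the protocol. The transcript then partitions the data space into at most $2^B$ cells, each a product set across sites. We bound the Fisher information about $\pi$ in a refinement of this partition. Write $S+j=S\cup\{j\}$. The site index is omitted where possible.

**Step 1: Likelihood ratios.** For $j\notin S$, the likelihood ratio of $P_{S+j}$ to $P_S$ at one site is $\Lambda_j^S=\prod_t(1+\mu_t^SW_{tj})$. Put
$$\phi_{tj}=\frac{W_{tj}}{1+\mu_t^SW_{tj}}=\frac{W_{tj}-\mu_t^S}{1-(\mu_t^S)^2},\qquad y_{tjl}=c_t^S\phi_{tj}\phi_{tl}.$$
Bayes' rule gives $\mu_t^{S+l}=\mu_t^S+c_t^S\phi_{tl}$. Consequently, for distinct $j,l\notin S$,
$$
|\mu_t^S-\mu_t^\emptyset|\le2s\iota a_t,\qquad\Lambda_j^{S+l}=\Lambda_j^S(1+\Xi_{jl}),\qquad1+\Xi_{jl}=\prod_t(1+y_{tjl}).\tag{B.1}
$$
Set $\Xi_{jj}=0$. Call a site's data *typical* if, for all $|S|\le s$ and all distinct $j,l\notin S$,
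$$|\Lambda_j^S-1|\le\tfrac12,\qquad\Big|\sum_ty_{tjl}\Big|\le n^{-1/5}.$$
Let $\mathcal T$ be the event that all sites are typical. It is a product set and does not depend on the true $S$.

We claim that $P_{S'}(\mathcal T^c)\le p^{-10}$ whenever $|S'|\le s$. Given the other columns, the entries of column $j$ are independent, with means bounded by $a_t$. For weights $w_t$ that depend only on the other columns, Hoeffding's inequality gives $|\sum_tw_tW_{tj}|\le(1+z)\|w\|_2$ except with probability $2e^{-z^2/2}$. Now
$$\log\Lambda_j^S=\sum_t\big\{W_{tj}\operatorname{artanh}\mu_t^S+\tfrac12\log(1-(\mu_t^S)^2)\big\}.\tag{B.2}$$
Taking $z=C\sqrt L$ gives $|\log\Lambda_j^\emptyset|\lesssim\sqrt{\rho L}$ for all sites and all $j$. Taking $z=C\sqrt{sL}$ allows a union bound over $S$ as well, and gives
$$|\log(\Lambda_j^S/\Lambda_j^\emptyset)|\lesssim s^{3/2}\iota\sqrt{\rho L},\qquad\Big|\sum_ty_{tjl}\Big|\lesssim\iota\sqrt{s\rho L}.$$
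Since $s^{3/2}\iota\le1$ and $\iota\sqrt s\le\iota^{2/3}\le n^{-2/9}$, the claim follows for small $c_0$.

We also need moment bounds. Put $q=2\lceil L\rceil$. Use (B.2), the inequality $|e^a-e^b|\le|a-b|(e^a+e^b)$, and the inequalities of Hölder and Khintchine. Since $q\rho\lesssim1$, we obtain, under $P_{S'}$ with $S\subset S'$ and $j\notin S'$,
$$\|\Lambda_j^S-1\|_{L^q}\lesssim\sqrt{\rho L},\qquad\|\Lambda_j^S-\Lambda_j^\emptyset\|_{L^q}\lesssim s\iota\sqrt{\rho L}.\tag{B.3}$$

**Step 2: An eigenvalue bound.** We show that, for typical data,
$$\lambda_{\min}(\Xi)\ge-C\sqrt d.\tag{B.4}$$
Let $E^{(u)}_{jl}$ be the elementary symmetric polynomial of degree $u$ in $(y_{tjl})_t$, and put $\varrho=n^{1/5}$. Because $c_t^S\ge0$, the matrix $E^{(u)}$ is a Gram matrix. Its diagonal entries are at most $\varrho^u$, since $\sum_ty_{tjj}\le4\iota\sqrt{n\rho}\le\varrho$.

For $j\ne l$ and complex $z$ with $|z|=\varrho$,
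$$\Big|\prod_t(1+zy_{tjl})\Big|\le\exp\Big(\varrho\Big|\sum_ty_{tjl}\Big|+\tfrac12\varrho^2\sum_ty_{tjl}^2\Big)\le5,$$
where we used $\sum_ty_{tjl}^2\le16\iota^2\rho$. Cauchy's estimate gives $|E^{(u)}_{jl}|\le5\varrho^{-u}$. So the off-diagonal part of $E^{(u)}$ has smallest eigenvalue at least $-\min(\varrho^u,5d\varrho^{-u})$. These parts sum to $\Xi$ over $u\ge1$, which proves (B.4).

**Step 3: Refining the transcript.** Put $\ell_0=\lceil\sqrt d\rceil$. Draw $\ell$ uniformly from $\{0,\dots,\ell_0-1\}$, and draw $j_1,j_2,\dots$ independently and uniformly from $\{1,\dots,d\}$. Let $F$ consist of the transcript, the indicator of $\mathcal T$, the indices $(\ell,j_1,\dots,j_\ell)$, and these $\ell$ columns at all sites. On $\mathcal T$, each atom of $F$ is still a product set. Put $B'=B+m\ell_0$. We record two facts.

*Fact 1.* For $j\notin S$, let $\xi_{ij}$ depend on column $j$ and the columns in $S$ at site $i$. Suppose that, under $P_S$, it has mean zero given the columns in $S$, and that $\|\xi_{ij}\|_{L^q}\le\sigma$. Then
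$$\sum_{i,j}\mathbb E_S\{\mathbb E_S(\xi_{ij}\mid F)^2\}\lesssim\sigma^2B'.\tag{B.5}$$

This is a form of the geometric inequality used by Han et al. (2021). To prove it, truncate at $e\sigma$ and recenter conditionally. The discarded parts contribute $O(md\sigma^2e^{-q})=O(\sigma^2)$. The revealed columns contribute $O(m\ell_0\sigma^2)$.

Condition on the revealed columns and on the columns in $S$. The remaining variables are independent, centered and bounded by $2e\sigma$. Suppose a cell has conditional probability $\varpi$, and let $v$ be their mean vector on that cell. Jensen's inequality gives $\varpi e^{z\|v\|_2^2}\le e^{Cz^2\sigma^2\|v\|_2^2}$ for all $z$. Hence $\|v\|_2^2\lesssim\sigma^2\log(1/\varpi)$. Averaging over at most $2^{B+1}$ cells gives $O(\sigma^2(B+1))$. Removing the extra conditioning can only reduce the left side of (B.5).

*Fact 2.* Let $U$ be a bounded function of the data. Let $\xi_j$ be a function of column $j$ that is uniformly bounded on $\mathcal T$. Under any $P_S$,
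$$\sum_j\mathbb E\{\mathbb I_{\mathcal T}\operatorname{Cov}(U,\xi_j\mid F)^2\}\lesssim d/\ell_0.\tag{B.6}$$

This is the pinning argument of Montanari (2008) and Raghavendra and Tan (2012). On $\mathcal T$, the squared covariance is at most $C\operatorname{Var}\{\mathbb E(U\mid F,\text{column }j)\mid F\}$. Averaged over $j$, the expectation of this variance is the mean squared increment of the Doob martingale of $U$ when $j_{\ell+1}$ and its column are revealed. These increments sum to at most $\mathbb EU^2$, and $\ell$ is uniform.

**Step 4: Fisher information.** Let $\psi_S$ be the unit vector of square roots of the probabilities $P_S(F)$. Define
$$
\Gamma_1(S)=\sum_{j\notin S}\|\psi_S-\psi_{S+j}\|^2,\qquad\Gamma_2(S)=\sum_{\substack{j,l\notin S\\ j\ne l}}\big(\langle\psi_{S+j},\psi_{S+l}\rangle-\langle\psi_S,\psi_{S+j+l}\rangle\big).
$$
We claim that the Fisher information in $F$ satisfies
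$$I(\pi)\le\frac{\mathbb E\Gamma_1(S)}{\pi(1-\pi)^2}+\frac{2\,\mathbb E\Gamma_2(S)}{(1-\pi)^2}.\tag{B.7}$$

The score of $S$ is $\sum_j\zeta_j$, where $\zeta_j=1/\pi$ for $j\in S$ and $\zeta_j=-1/(1-\pi)$ otherwise. Let $V_j=\zeta_j\psi_{S\triangle j}(F)/\psi_S(F)$. Pairing each set with the one obtained by flipping $j$ shows that $\mathbb E(V_j\mid F)=0$. Therefore
$$
I(\pi)\le\mathbb E\Big\{\sum_j(\zeta_j-V_j)\Big\}^2=\mathbb E\Big\|\sum_j\zeta_j(\psi_S-\psi_{S\triangle j})\Big\|^2.
$$
The diagonal terms give the first term of (B.7). For a cross term, fix $S$ outside $\{j,l\}$ and index the four possible sets by $a,b\in\{0,1\}$. Averaging over these four sets gives
$$
\sum_{a,b}(-1)^{a+b}\langle\psi_{ab}-\psi_{1-a,b},\,\psi_{ab}-\psi_{a,1-b}\rangle=2\langle\psi_{10},\psi_{01}\rangle-2\langle\psi_{00},\psi_{11}\rangle.
$$
Since $j,l\notin S$ has probability $(1-\pi)^2$, (B.7) follows.

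The quantity $\Gamma_2$ would vanish if the cut-and-paste identity of Bar-Yossef et al. (2004) held across columns. That identity holds only across sites. Step 6 proves a one-sided substitute.

**Step 5: Bounding $\Gamma_1$.** Let $|S|\le s-2$. On a typical atom, put $\lambda_{ij}=\mathbb E_S(\Lambda^S_{ij}\mid F)-1\in[-\frac12,\frac12]$. The product structure gives
$$Q_j:=P_{S+j}(F)/P_S(F)=\prod_i(1+\lambda_{ij}).$$
Hence
$$\sqrt{Q_j}\ge1+\tfrac12\log Q_j\ge1+\tfrac12\sum_i(\lambda_{ij}-\lambda_{ij}^2).$$
Because $\Lambda_{ij}^S-1$ is centered, the Cauchy–Schwarz inequality gives $|\mathbb E_S\lambda_{ij}\mathbb I_{\mathcal T}|\lesssim p^{-5}$. Take expectations on $\mathcal T$, sum over $j$, and apply (B.3) and (B.5). This gives
$$\Gamma_1(S)\lesssim1+\rho LB'.\tag{B.8}$$

**Step 6: Bounding $\Gamma_2$.** Again let $|S|\le s-2$. Atypical atoms contribute at most $d^2p^{-10}$. On a typical atom $\prod_iF_i$, define
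$$1+D_{ijl}=\frac{P_{S+j+l}(F_i)\,P_S(F_i)}{P_{S+j}(F_i)\,P_{S+l}(F_i)}\in[\tfrac13,3].$$
The atom contributes $P_S(F)$ times
$$
\sum_{j\ne l}\sqrt{Q_jQ_l}\Big\{1-\prod_i\sqrt{1+D_{ijl}}\Big\}\le\sum_i\sum_{j\ne l}\sqrt{Q_jQ_l}\,\big(-\tfrac12D_{ijl}+CD_{ijl}^2\big),\tag{B.9}
$$
where we used $1-e^z\le-z$.

*Linear terms.* Fix a site and put $w_j=\sqrt{Q_j}/(1+\lambda_{ij})$. By (B.1),
$$
\sum_{j\ne l}\sqrt{Q_jQ_l}\,D_{ijl}=\sum_{j\ne l}w_jw_l\operatorname{Cov}_S(\Lambda_j^S,\Lambda_l^S\mid F)+\mathbb E_S\Big(\sum_{j,l}w_j\Lambda_j^S\,\Xi_{jl}\,w_l\Lambda_l^S\ \Big|\ F\Big).
$$
The covariance matrix is positive semidefinite and has bounded diagonal. Together with (B.4), this bounds the display below by $-C\sqrt d\sum_jQ_j$. Since $\mathbb E_SQ_j\le1$, the linear terms in (B.9) contribute at most $Cmd^{3/2}$.

*Quadratic terms.* Use $\sqrt{Q_jQ_l}\le(Q_j+Q_l)/2$ and symmetry in $j,l$. The quadratic terms then contribute at most
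$$C\sum_l\sum_{i,j}\mathbb E_{S+l}(\mathbb I_{\mathcal T}D_{ijl}^2).$$
Fix $l$. Write $\mathbb E'=\mathbb E_{S+l}(\cdot\mid F)$ and $U=\min(2,1/\Lambda_l^S)$. On $\mathcal T$,
$$1+D_{ijl}=\frac{\mathbb E'(\Lambda_j^{S+l})\,\mathbb E'(U)}{\mathbb E'(U\Lambda_j^S)}.$$
It follows that
$$
|D_{ijl}|\lesssim|\mathbb E'(\Lambda_j^{S+l}-\Lambda_j^\emptyset)|+|\mathbb E'\{U(\Lambda_j^S-\Lambda_j^\emptyset)\}|+|\operatorname{Cov}'(U,\Lambda_j^\emptyset)|.
$$
The variable $U$ depends only on the columns in $S+l$. So Fact 1 applies under $P_{S+l}$ to the first two terms, with $\sigma\lesssim s\iota\sqrt{\rho L}$. Fact 2 applies to the third term at each site. Summing over $l$ and adding the linear terms gives
$$\Gamma_2(S)\le C\big(md^{3/2}+ds^2\iota^2\rho LB'\big).\tag{B.10}$$

**Step 7: Conclusion.** Let $\pi\in[\pi_0,2\pi_0]$, so that $\pi d\le s/4$. Sets with $|S|>s-2$ have probability at most $Ce^{-cs}$. For them we use $\Gamma_1\le2d$ and $\Gamma_2\le d^2$. Combine (B.7), (B.8) and (B.10), and use $s^3\iota^2\le1$ and $p\ge m^2s^4$. We obtain
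$$
\pi^2I(\pi)\lesssim1+\frac{s\rho LB'}{d}+\frac{s^2m}{\sqrt d}+s^2e^{-cs}\lesssim1+\frac{s\rho LB}p.
$$
The total variation distance is at most $\frac12\int_{\pi_0}^{(1+\epsilon)\pi_0}\sqrt{I(\pi)}\,d\pi$, which proves the theorem. ∎

### C Proof of the lower bounds

Take Gaussian covariates and Gaussian errors, centered at the $\tau$-quantile or at the mean. Comparing $\beta_1=0$ with $\beta_1=cx/\sqrt N$ gives the term $N^{-1/2}$, even for pooled data. Put $\kappa=B/p$ and $\bar\kappa=1\vee\kappa$. If $\kappa>m$, then $R(\kappa)\le N^{-1/2}$. So we assume $\kappa\le m$.

As in Cai and Guo (2017), we hide many weak confounders. We arrange that $x^\top\beta_1$ is an exact function of their number.

**The design.** On the support of $x$, let the covariate vector be $Zx+(I-xx^\top)Z_0$. Here $Z$ is a uniform sign, and $Z_0$ is a standard Gaussian vector independent of everything else. The other $d=p-\|x\|_0$ covariates are the signs $W_j$ of Theorem 3.4. Thus $x^\top X=Z$.

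For small $\gamma>0$, let $\mathbb E_Z$ denote expectation under
$$\frac{1+g}2\sim\mathrm{Beta}\Big(\frac{1+\gamma Z}{2\gamma^2},\frac{1-\gamma Z}{2\gamma^2}\Big),$$
and put $\zeta=g/\gamma-Z$. A $\mathrm{Beta}(a,b)$ variable is sub-Gaussian with variance proxy $1/\{4(a+b+1)\}$ (Marchal and Arbel, 2017). Hence $\zeta$ is centered and has variance proxy at most one.

For $|S|\le s$, put $V=\sum_{j\in S}W_j$ and $P=\prod_{j\in S}(1+gW_j)$. Beta–binomial conjugacy gives
$$\frac{\mathbb E_Z(\zeta P)}{\mathbb E_ZP}=\frac{\gamma V-\gamma^2|S|Z}{1+\gamma^2|S|}.\tag{C.1}$$
Both choices of $\gamma$ below satisfy $s\gamma=o(1)$. Since $|P-1|\le|gV|+s^2g^2e^{s|g|}$,
$$\mathbb E_Z\{(1+|\zeta|)\,|P-1|\}\lesssim\gamma|V|+s^2\gamma^2=o(1).\tag{C.2}$$

**The mean model.** Take $\gamma^2=c_1/(nL\bar\kappa)$, with $c_1$ small. Draw $g$ from the beta law above and set $Y=\zeta$. By (C.1), $\mathbb E(Y\mid X)$ is linear, with
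$$x^\top\beta_1=-\frac{\gamma^2|S|}{1+\gamma^2|S|}.\tag{C.3}$$
By (C.2), the law of $(Z,W)$ has density $1+o(1)$ relative to the uniform law. So Conditions 1 and 2 hold when $|S|\le s/2$.

Given $(Y,Z)$, the value of $g$ is known. Conditionally on all $(Y,Z,Z_0)$, Theorem 3.4 therefore applies with $a_{it}=|g_{it}|$, $\iota=0$ and $\rho=Cc_1/(L\bar\kappa)$. The bound on $\sum_ta_{it}^2$ fails with probability at most $me^{-cn}$.

**The quantile model.** Take
$$h=\Big(\frac{c_1sL}{n\bar\kappa}\Big)^{1/5},\qquad\gamma=\frac{h^2}{\sqrt s\,L}.$$
Then $n\gamma^2h=c_1/(L\bar\kappa)$, $nh\gtrsim n^{1/5}$, and $\gamma\le n^{-2/5}s^{-1/10}\le s^{-3/2}\wedge n^{-1/3}$. Fix three smooth functions that depend only on $\tau$.

- $f_0$ is a positive density with bounded derivatives and $\tau$-quantile zero. It equals a constant $f_*$ on $[-1,1]$.
- $\chi_0$ takes values in $[0,1]$, is supported on $[-1,1]$, and equals one near zero. It satisfies $\int(\tau-\mathbb I\{y\le0\})\chi_0(y)\,dy=0$.
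- $\chi_1$ takes values in $[0,1]$, is supported on $[1/2,1]$, and is not identically zero.

Draw $Y\sim f_0$ independently of $Z$, and define
$$\omega(y,\zeta)=\chi_0(y/h)+\sqrt h\,\{1-\chi_0(y/h)\}|\zeta|+\sqrt h\,\chi_1(y)\zeta.$$
The supports of $\chi_0(\cdot/h)$ and $\chi_1$ are disjoint, so $\omega\ge0$. Also $\mathbb E_Z\omega\le1$. Given $(Y,Z)$, let $g$ have density $\omega$ relative to the beta law, with the remaining mass at zero.

Relative to Lebesgue measure times the uniform law, $(Y,Z,W)$ has density $f_0(y)D(y)$, where
$$D(y)=1+\mathbb E_Z\{\omega(P-1)\}=D_0+\chi_0(y/h)(D_1-D_0)+\sqrt h\,\chi_1(y)\,\mathbb E_Z(\zeta P).$$
Here $D_0=1+\sqrt h\,\mathbb E_Z\{|\zeta|(P-1)\}$ and $D_1=\mathbb E_ZP$. By (C.2), $D=1+o(1)$ uniformly.

Condition the covariates on $|V|\le\sqrt sL$. This leaves the conditional law of $Y$ unchanged, and it changes the law of the whole sample by $O(Ne^{-L^2/2})=o(1)$ in total variation. The design conditions still hold. On this event, (C.2) is $O(h^2)$. Hence the conditional density is bounded, has two bounded derivatives, and is bounded below on $[-1,1]$.

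Let $y_0$ lie in the interval around zero on which $\chi_0(\cdot/h)=1$. Then
$$
\int(\tau-\mathbb I\{y\le y_0\})f_0(y)D(y)\,dy=f_*\big\{c_*\sqrt h\,\mathbb E_Z(\zeta P)-y_0\,\mathbb E_ZP\big\},\qquad c_*=\tau\int\chi_1.
$$
The root is $c_*\sqrt h$ times (C.1). It is $O(h^{5/2})$, so it lies in that interval. The conditional $\tau$-quantile is therefore exactly linear in $X$, and
$$x^\top\beta_1=-c_*\sqrt h\,\frac{\gamma^2|S|}{1+\gamma^2|S|}.\tag{C.4}$$
The conditioned law satisfies Conditions 1 and 2 when $|S|\le s/2$.

Now return to the law before this conditioning. There the distribution of $(Y,Z,Z_0)$ does not depend on $S$. For $u=1,2$,
$$
\mathbb E(|g|^u\mid Y,Z,W_S)=\frac{\mathbb E_Z(|g|^u\omega P)}{D(Y)}\lesssim\gamma^u\{\chi_0(Y/h)+\sqrt h\}.
$$
So, conditionally on all $(Y,Z,Z_0)$, Theorem 3.4 applies with
$$a_{it}=C\gamma\{\chi_0(Y_{it}/h)+\sqrt h\},\qquad\iota=\gamma,\qquad\rho=Cn\gamma^2h=\frac{Cc_1}{L\bar\kappa}.$$
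By Chernoff's inequality, the bound on $\sum_ta_{it}^2$ fails with probability at most $me^{-cnh}=o(1)$.

**Completing the proof.** Fix a small $\eta>0$ and set
$$\epsilon=c_2\{1+Cc_1s(1\wedge\kappa)\}^{-1/2}.$$
For small $c_2$, Theorem 3.4 bounds the distance between the transcript laws under $\pi_0$ and $(1+\epsilon)\pi_0$ by $\eta+o(1)$. Next choose $c_1$ small and $s_0$ large, so that $\epsilon^2s$ is large. By Chebyshev's inequality, under either prior, $|S|$ is within $\epsilon s/32$ of its mean with probability at least $1-\eta$. Condition each prior on this event.

We now have $|S|\le s/2$, and the two ranges of $|S|$ are at least $\epsilon s/16$ apart. The transcript laws are within $4\eta$ of each other. By (C.3) and (C.4), the two ranges of $x^\top\beta_1$ are separated by a gap of order at least
$$\gamma^2s\epsilon\gtrsim L^{-1}R(\kappa)\quad\text{(mean model)},$$
$$\sqrt h\,\gamma^2s\epsilon=h^{9/2}L^{-2}\epsilon\gtrsim L^{-2}R(\kappa)\quad\text{(quantile model)}.$$

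Give group 2 the same Gaussian model under both priors. Choose $\beta_2$ proportional to $x$, so that the lower range of $\Delta$ ends at zero. The data of group 2 then act as private randomness.

Under either prior, a valid confidence interval meets both ranges with probability at least $1-2\alpha-4\eta$. The two error probabilities of any test sum to at least $1-4\eta$. Taking $4\eta<\min(1-2\alpha,\,1-\alpha-\alpha')$ proves both lower bounds in Theorem 3.2. ∎

**Proof of Corollary 3.3.** We have
$$NR(\kappa)^2\asymp\frac{s\vartheta}{1+s\max(\kappa,\kappa^{2\nu})}.$$
Part (a) follows from Theorem 3.2. In part (b), the condition $\max(\kappa,\kappa^{2\nu})\ge L^{2C_1}\vartheta$ is sufficient. Since $s\vartheta\ge L^5$, the lower bound shows that $\max(\kappa,\kappa^{2\nu})\gtrsim L^{-4}\vartheta$ is necessary. Solving for $\kappa$ gives the claim. ∎

## References

Acharya, J., Canonne, C. L., Sun, Z. and Tyagi, H. (2023). Unified lower bounds for interactive high-dimensional estimation under information constraints. *NeurIPS*.

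Andoni, A., Krauthgamer, R. and Onak, K. (2011). Streaming algorithms via precision sampling. *FOCS*.

Bar-Yossef, Z., Jayram, T. S., Kumar, R. and Sivakumar, D. (2004). An information statistics approach to data stream and communication complexity. *J. Comput. System Sci.* 68.

Battey, H., Fan, J., Liu, H., Lu, J. and Zhu, Z. (2018). Distributed testing and estimation under sparse high dimensional models. *Ann. Statist.* 46.

Belloni, A. and Chernozhukov, V. (2011). $\ell_1$-penalized quantile regression in high-dimensional sparse models. *Ann. Statist.* 39.

Bickel, P. J., Ritov, Y. and Tsybakov, A. B. (2009). Simultaneous analysis of Lasso and Dantzig selector. *Ann. Statist.* 37.

Braverman, M., Garg, A., Ma, T., Nguyen, H. L. and Woodruff, D. P. (2016). Communication lower bounds for statistical estimation problems via a distributed data processing inequality. *STOC*.

Cai, T., Cai, T. T. and Guo, Z. (2021). Optimal statistical inference for individualized treatment effects in high-dimensional models. *J. R. Stat. Soc. B* 83.

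Cai, T. T. and Guo, Z. (2017). Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. *Ann. Statist.* 45.

Cesa-Bianchi, N. and Lugosi, G. (2006). *Prediction, Learning, and Games*. Cambridge University Press.

Chakrabarti, A. and Regev, O. (2012). An optimal lower bound on the communication complexity of Gap-Hamming-Distance. *SIAM J. Comput.* 41.

Chang, J., Jiang, Y., Yang, L. and Zhou, W.-X. (2026). Communication-efficient distributed quantile regression via signed voting. arXiv:2611.40929.

Chen, X., Liu, W., Mao, X. and Yang, Z. (2020). Distributed high-dimensional regression under a quantile loss function. *J. Mach. Learn. Res.* 21.

Fonseca, R. and Nadler, B. (2023). Distributed sparse linear regression under communication constraints. arXiv:2301.04022.

Giessing, A. and Wang, J. (2023). Debiased inference on heterogeneous quantile treatment effects with regression rank scores. *J. R. Stat. Soc. B* 85.

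Han, Y., Özgür, A. and Weissman, T. (2021). Geometric lower bounds for distributed parameter estimation under communication constraints. *IEEE Trans. Inform. Theory* 67.

Jordan, M. I., Lee, J. D. and Yang, Y. (2019). Communication-efficient distributed statistical inference. *J. Amer. Statist. Assoc.* 114.

Lee, J. D., Liu, Q., Sun, Y. and Taylor, J. E. (2017). Communication-efficient sparse regression. *J. Mach. Learn. Res.* 18.

Marchal, O. and Arbel, J. (2017). On the sub-Gaussianity of the Beta and Dirichlet distributions. *Electron. Commun. Probab.* 22.

Montanari, A. (2008). Estimating random variables from random sparse observations. *Eur. Trans. Telecommun.* 19.

Raghavendra, P. and Tan, N. (2012). Approximating CSPs with global cardinality constraints using SDP hierarchies. *SODA*.

Rhee, C.-H. and Glynn, P. W. (2015). Unbiased estimation with square root convergence for SDE models. *Oper. Res.* 63.

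Rudelson, M. and Zhou, S. (2013). Reconstruction from anisotropic random measurements. *IEEE Trans. Inform. Theory* 59.

Sawettamalya, P. and Yu, H. (2026). Gap-majority lemmas in communication complexity. arXiv:2607.07396.

Sun, J. and Xia, Y. (2025). Minimax rate-optimal inference for individualized quantile treatment effects in high-dimensional models. arXiv:2503.18523.

Tan, K. M., Battey, H. and Zhou, W.-X. (2022). Communication-constrained distributed quantile regression with optimal statistical guarantees. *J. Mach. Learn. Res.* 23.

Woodruff, D. P. and Zhang, Q. (2012). Tight bounds for distributed functional monitoring. *STOC*.
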